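\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\fmaj}{fmaj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\nega}{neg}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\As}{\mathcal{A}^s}
\newcommand{\AB}{\mathcal{A}^B}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\bbz}{\mathbb{Z}}

\begin{document}

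\title{Signed enumeration of type $B$ arc permutations:\\ a short bijective proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elizalde and Roichman extended arc permutations to the hyperoctahedral group $B_n$ in two ways. For both extensions they found product formulas for the flag-major index, weighted by any one-dimensional character. We give a short bijective proof of these formulas. Each of the two sets is split into chains of $2n$ elements along which the flag-major index grows by one at every step, and the chains of the two sets start at the same permutations. Matching the chains gives a bijection that preserves the flag-major index, and also the sign when $n$ is even, as Elizalde and Roichman asked.
\end{abstract}

\tableofcontents

\section{Introduction}

Counting a family of permutations with each member weighted by its sign is a theme that goes back at least to Simion and Schmidt~\cite{SiS}. For the major index on the symmetric group $\Sym_n$, the answer is a product formula of Gessel and Simion~\cite[Cor.~2]{Wachs}. Adin, Gessel and Roichman~\cite{AGR} found its counterpart on the hyperoctahedral group $B_n$, where the flag-major index of~\cite{AR} is paired with each of the four one-dimensional characters.

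{\em Arc permutations} arose in work on triangulations~\cite{TFT} and were studied further in~\cite{ER1}. Elizalde and Roichman~\cite{ER} defined two versions of them in $B_n$, the {\em signed arc permutations} and the {\em $B$-arc permutations}. The main result of~\cite{ER}, and our subject here, is that on both sets all four character-weighted flag-major index enumerators are explicit products \cite[Cor.~4.7 and Thm.~5.7]{ER}. As a consequence, the two sets have the same unsigned enumerator, and the same signed enumerator for even $n$ \cite[Cor.~6.1]{ER}.

The hard case in~\cite{ER} is that of signed arc permutations. There a multivariate generating function is specialized and then simplified through four telescoping sums, with separate computations for even and odd $n$. The two equidistributions are observed by comparing the final formulas, and bijective proofs are left as a question. Later work on these sets~\cite{AAER, MV} concerns characters and Schur-positivity. We know of no other proof of the formulas for signed arc permutations, and of no earlier answer to the question.

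\medskip

In this paper we prove all eight formulas, for every $n\ge1$, by splitting each set into $2^{n-1}$ chains of $2n$ elements (Theorems~\ref{thm:signed} and~\ref{thm:B}). The only sums to be evaluated are geometric series and a product of independent binary choices. One argument covers all four characters and both parities of $n$, and no result from the literature is used. Since the chains of the two sets start at the same permutations, the requested bijection comes with the proof (Corollary~\ref{cor:bij}).

The new ingredient is Proposition~\ref{prop:signed}, which builds the chains of signed arc permutations by replacing one bit of a binary word with two. The other ingredients are adapted from earlier work and are proved here in full. The parameter $j$ in Section~\ref{sec:code} comes from the proof of \cite[Thm.~4.5]{ER}. The chains of $B$-arc permutations are the cosets used in the proof of \cite[Thm.~5.9]{ER}, and the effect of rotation on the flag-major index goes back to~\cite{AR}.

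Section~\ref{sec:extra}, which is not needed for the main result, gives brief proofs of the descent set formula for signed arc permutations and of the two pattern avoidance theorems of~\cite{ER}.

\section{The hyperoctahedral group: preliminaries and notation}

The group $B_n$ consists of the permutations $\pi$ of $\{\pm1,\dots,\pm n\}$ satisfying $\pi(-i)=-\pi(i)$. We write $\pi=[\pi(1),\dots,\pi(n)]$. We call $\pi(1),\dots,\pi(n)$ the {\em letters} of $\pi$, and $|\pi(1)|,\dots,|\pi(n)|$ its {\em values}. The values form a permutation $|\pi|\in\Sym_n$, whose number of inversions is $\inv|\pi|$, and $\pi\mapsto|\pi|$ is a homomorphism. Letters are compared in the order
\begin{equation}\label{eq:order}
-1<-2<\dots<-n<1<2<\dots<n.
\end{equation}
Let
\begin{align*}
\Des(\pi)&:=\{1\le i<n:\ \pi(i)>\pi(i+1)\}, & \maj(\pi)&:=\textstyle\sum_{i\in\Des(\pi)}i,\\
\Neg(\pi)&:=\{1\le i\le n:\ \pi(i)\text{ is negative}\}, & \nega(\pi)&:=|\Neg(\pi)|.
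\end{align*}
The {\em flag-major index} is $\fmaj(\pi):=2\maj(\pi)+\nega(\pi)$. The {\em sign word} of $\pi$ is $e=e_1\dots e_n$, where $e_i=1$ if $i\in\Neg(\pi)$ and $e_i=0$ otherwise. As usual, $[m]_q:=1+q+\dots+q^{m-1}$.

The one-dimensional characters of $B_n$ are
$$
\chi_{s,t}(\pi):=s^{\nega(\pi)}\,t^{\inv|\pi|}\qquad (s,t\in\{1,-1\}),
$$
and $\sgn=\chi_{-1,-1}$. Since $\fmaj$ and $\nega$ have the same parity,
\begin{equation}\label{eq:char}
\chi_{s,t}(\pi)\,q^{\fmaj(\pi)}=t^{\inv|\pi|}\,(sq)^{\fmaj(\pi)}.
\end{equation}
Thus we only have to keep track of $\fmaj(\pi)$ and of the parity of $\inv|\pi|$. All congruences below are modulo $2$.

\section{Signed arc permutations}

\subsection{Definition and basic properties}\label{sec:code}

Place $1,\dots,n$ clockwise on a circle, so that its arcs are the intervals of $\bbz_n$.

\begin{definition}[\cite{ER}]
The set $\As_n$ of {\em signed arc permutations} consists of those $\pi\in B_n$ such that, whenever $1<i<n$, the first $i$ values of $\pi$ form an arc, and $\pi(i)$ is positive or negative according as $|\pi(i)|-1$ or $|\pi(i)|+1$ (taken in $\bbz_n$) is an earlier value.
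\end{definition}

In other words, an arc is grown from the point $|\pi(1)|$, and each later value $|\pi(i)|$ extends it by one step, clockwise if $e_i=0$ and counterclockwise if $e_i=1$. For $i=n$ both directions lead to the same point, which is why the last sign is free.

There are $n$ gaps between neighboring points, and each of the $n-1$ steps crosses a new one. Call the gap leading clockwise from $n$ to $1$ the {\em seam}. Define $j$ by requiring that the step to $|\pi(j+1)|$ cross the seam, and put $j=n$ if no step does. The {\em code} of $\pi$ is the pair $(j;e)$.

\begin{example}
The codes of $[2,-1,3]$, $[2,-1,-3]$ and $[-4,-3,1,-2]$ are $(3;010)$, $(2;011)$ and $(2;1101)$.
\end{example}

\begin{claim}\label{claim:code}
Taking the code is a bijection from $\As_n$ to $\{1,\dots,n\}\times\{0,1\}^n$. If $\pi$ has code $(j;e)$, then:
\begin{enumerate}
\item[(i)] for $i\le j$, the value $|\pi(i)|$ is the largest of $|\pi(1)|,\dots,|\pi(i)|$ if $e_i=0$, and the smallest if $e_i=1$;
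\item[(ii)] for $i>j$, it is the smallest of $|\pi(i)|,\dots,|\pi(n)|$ if $e_i=0$, and the largest if $e_i=1$;
\item[(iii)] if $j<n$, the first $j$ values are the $j$ largest if $e_{j+1}=0$, and the $j$ smallest if $e_{j+1}=1$.
\end{enumerate}
\end{claim}

\begin{proof}
Any word $e$ determines the growth of the arc up to a rotation of the circle. Choosing the rotation amounts to choosing which gap is the seam, that is, to choosing $j$.

Until the seam is crossed, the arc is an interval of integers, which gives (i). Just before the crossing, this interval ends at $n$ if $e_{j+1}=0$ and starts at $1$ if $e_{j+1}=1$, which gives (iii). From then on the unused values form an interval of integers, which gives (ii).
\end{proof}

\begin{lemma}\label{lem:stats}
Let $\pi\in\As_n$ have code $(j;e)$, and let $1\le i<n$. If $i\ne j$, then $i\in\Des(\pi)$ exactly when $e_{i+1}=1$. If $i=j$, then $i\in\Des(\pi)$ exactly when $e_i=0$. Moreover,
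\begin{align}
\fmaj(\pi)&=\begin{cases}
\sum_{i}(2i-1)e_i & \text{if } j=n,\\[2pt]
\sum_{i\ne j,j+1}(2i-1)e_i+(2j-e_j+e_{j+1}) & \text{if } j<n,
\end{cases}\label{eq:fmaj}\\
\inv|\pi|&=\sum_{i\le j}(i-1)e_i+\sum_{i>j}(n-i)e_i+j(n-j)(1-e_{j+1}),\label{eq:inv}
\end{align}
where the last term of~\eqref{eq:inv} is zero if $j=n$.
\end{lemma}

\begin{proof}
If $e_i\ne e_{i+1}$, the positive letter is the larger one, as both descent rules assert. If $e_i=e_{i+1}$, then $|\pi(i+1)|$ is one step away from $|\pi(i)|$. The value therefore goes up by one if $e_{i+1}=0$ and down by one if $e_{i+1}=1$, except that for $i=j$ the two letters are $n,1$ or $-1,-n$. Again the rules hold.

To get~\eqref{eq:fmaj}, charge a descent at $i-1\neq j$ to position $i$. Then position $i$ contributes $(2i-1)e_i$, except that for $j<n$ the positions $j$ and $j+1$, with the possible descent at $j$, together contribute $(2j-1)e_j+2j(1-e_j)+e_{j+1}$. The three terms of~\eqref{eq:inv} count the inversions described by (i), (ii) and (iii).
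\end{proof}

\subsection{The signed $\fmaj$-enumerator}

We first describe the permutations at which the chains start. Let $\U_n$ be the set of $u\in B_n$ such that $u(n)=n$ and, for every $i$, the value $|u(i)|$ is the largest of $|u(1)|,\dots,|u(i)|$ if $u(i)$ is positive and the smallest if $u(i)$ is negative. Filling in the letters from right to left, we see that $\U_n$ has exactly one element for each sign word $w_1\dots w_{n-1}0$. By Claim~\ref{claim:code}(i), it is the signed arc permutation with code $(n;w_1\dots w_{n-1}0)$. Hence Lemma~\ref{lem:stats} gives
\begin{equation}\label{eq:U}
\sum_{u\in\U_n}t^{\inv|u|}q^{\fmaj(u)}=\prod_{i=1}^{n-1}(1+t^{i-1}q^{2i-1}).
\end{equation}
The values smaller than $|u(j)|$ belong to the negative letters on its right and, if $w_j=0$, to all the letters on its left. So, for $j<n$,
\begin{equation}\label{eq:value}
|u(j)|=1+r+(j-1)(1-w_j),\qquad\text{where } r:=w_{j+1}+\dots+w_{n-1}.
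\end{equation}

For $u\in\U_n$ with sign word $w_1\dots w_{n-1}0$, and for $0\le k<2n$, we define $\phi(u,k)\in\As_n$ as follows. Let $\phi(u,0)=u$, and let $\phi(u,2n-1)$ have code $(n;w_1\dots w_{n-1}1)$. For any other $k$, write $k=2h-d$ with $1\le h<n$ and $d\in\{0,1\}$, and let $j<n$ be the position with $|u(j)|=h$. Then $\phi(u,k)$ is the permutation with code
$$
(j;\ w_1\dots w_{j-1}\;a\,b\;w_{j+1}\dots w_{n-1}),\qquad\text{where }
(a,b)=\begin{cases}(d,\ w_j)&\text{if $j$ is even,}\\ (1-w_j,\ 1-d)&\text{if $j$ is odd.}\end{cases}
$$
A complete chain $\phi(u,0),\dots,\phi(u,2n-1)$ is shown in Example~\ref{ex:chain}.

\begin{proposition}\label{prop:signed}
The map $\phi:\U_n\times\{0,\dots,2n-1\}\to\As_n$ is a bijection, and
$$
\fmaj(\phi(u,k))=\fmaj(u)+k,\qquad \inv|\phi(u,k)|\equiv\inv|u|+k+n\lceil k/2\rceil.
$$
\end{proposition}

\begin{proof}
Each code with $j=n$ arises once, from $k=0$ or $k=2n-1$. In any code with $j<n$, the bits $a,b$ determine $w_j$ and $d$, hence $u$, and hence $k=2|u(j)|-d$. So $\phi$ is a bijection.

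The two formulas are trivial for $k=0$. For $k=2n-1$, Lemma~\ref{lem:stats} shows that $\fmaj$ grows by $2n-1$ and that the inversion number grows by $n-1\equiv k+n^2$, as required.

In the remaining cases, passing from $u$ to $\phi(u,k)$ replaces $w_j$ by $ab$ and moves the $r$ later ones a step to the right. For either parity of $j$ we have $a-b=d-w_j$. By~\eqref{eq:fmaj} and~\eqref{eq:value}, the change in $\fmaj$ is
$$
2r+(2j-a+b)-(2j-1)w_j=2\bigl(1+r+(j-1)(1-w_j)\bigr)-d=2h-d=k.
$$
In~\eqref{eq:inv}, a one that moves from position $i$ to position $i+1$ changes its weight from $i-1$ to $n-i-1$, a difference congruent to $n$. So the change in the inversion number is congruent to
$$
nr+(j-1)(a-w_j)+(n-j-1)b+j(n-j)(1-b)\equiv
\begin{cases} n(r+w_j)+d&\text{if $j$ is even,}\\ n(r+1)+d&\text{if $j$ is odd.}\end{cases}
$$
By~\eqref{eq:value}, the factor multiplying $n$ is congruent to $h$ in both cases. Finally, $nh+d\equiv n\lceil k/2\rceil+k$.
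\end{proof}

\begin{theorem}[{\cite[Cor.~4.7]{ER}}]\label{thm:signed}
For every $n\ge1$ and $s,t\in\{1,-1\}$,
$$
\sum_{\pi\in\As_n}\chi_{s,t}(\pi)\,q^{\fmaj(\pi)}=(1+st^{n-1}q)\,[n]_{t^nq^2}\prod_{i=1}^{n-1}(1+st^{i-1}q^{2i-1}).
$$
\end{theorem}

\begin{proof}
By~\eqref{eq:char} we may take $s=1$. By Proposition~\ref{prop:signed}, the sum is the product of~\eqref{eq:U} and
$$
\sum_{k=0}^{2n-1}t^{k+n\lceil k/2\rceil}q^k=(1+t^{n-1}q)\sum_{m=0}^{n-1}(t^nq^2)^m,
$$
where we have paired $k=2m$ with $k=2m+1$.
\end{proof}

The factor in front of the product equals $(1+sq)[n]_{-q^2}$ if $t=-1$ and $n$ is odd, and $[2n]_{st^{n-1}q}$ otherwise. These are the forms in which the four formulas appear in~\cite{ER}.

\begin{remark}
As $h$ increases, the position $j$ visits the negative letters of $u$ from right to left and then the positive letters from left to right. This is the order familiar from the insertion lemma for the major index~\cite{Carlitz, Gupta, HLR}, on which $\phi$ is modeled. We do not need that lemma, because~\eqref{eq:value} identifies the relevant increments with the values of a permutation.
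\end{remark}

\section{$B$-arc permutations}

\subsection{Definition and basic properties}

Let $\Oc_n$ be a circle carrying the $2n$ letters clockwise in the order~\eqref{eq:order}.

\begin{definition}[\cite{ER}]
The set $\AB_n$ of {\em $B$-arc permutations} consists of those $\pi\in B_n$ all of whose suffixes $\{\pi(i),\dots,\pi(n)\}$ are arcs of $\Oc_n$.
\end{definition}

Let $c:=[-n,1,2,\dots,n-1]$. It sends the least letter $-1$ to the greatest letter $n$, and every other letter to its predecessor in~\eqref{eq:order}. Thus $c$ rotates $\Oc_n$ by one step, and $c\,\AB_n=\AB_n$.

\subsection{The signed $\fmaj$-enumerator}

\begin{proposition}\label{prop:B}
The map $(u,k)\mapsto c^ku$ is a bijection $\U_n\times\{0,\dots,2n-1\}\to\AB_n$, and
$$
\fmaj(c^ku)=\fmaj(u)+k,\qquad \inv|c^ku|\equiv\inv|u|+(n-1)k.
$$
\end{proposition}

\begin{proof}
Exactly one of the $2n$ rotations of a $B$-arc permutation ends with $n$. Build such a permutation from right to left. A proper suffix has the form $\{m,\dots,n\}\cup\{-1,\dots,-l\}$ with $l\ge0$, and the letter before it may be $m-1$ or $-(l+1)$. These are the largest unused value with a plus sign and the smallest with a minus sign. So the $B$-arc permutations ending with $n$ are precisely the elements of $\U_n$, and the map is a bijection.

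Next, $\fmaj(c\pi)=\fmaj(\pi)+1$ for every $\pi\in B_n$ with $\pi(n)\ne-1$. Indeed, if $1$ is a letter of $\pi$, then $c$ keeps the descent set and raises $\nega$ by one. Otherwise $\pi(p)=-1$ for some $p<n$. Then $c$ removes the descent at $p-1$ (if $p>1$), creates one at $p$, and lowers $\nega$ by one. Since $c^ku(n)\neq-1$ for $0\le k<2n-1$, the first formula follows. The second holds because $|c|$ is an $n$-cycle.
\end{proof}

\begin{theorem}[{\cite[Thm.~5.7]{ER}}]\label{thm:B}
For every $n\ge1$ and $s,t\in\{1,-1\}$,
$$
\sum_{\pi\in\AB_n}\chi_{s,t}(\pi)\,q^{\fmaj(\pi)}=[2n]_{st^{n-1}q}\prod_{i=1}^{n-1}(1+st^{i-1}q^{2i-1}).
$$
\end{theorem}

\begin{proof}
By~\eqref{eq:char} we may take $s=1$. By Proposition~\ref{prop:B}, the sum is the product of~\eqref{eq:U} and $\sum_{k=0}^{2n-1}(t^{n-1}q)^k$.
\end{proof}

\section{Equidistribution}

Matching the two chains that start at each $u\in\U_n$ proves both parts of \cite[Cor.~6.1]{ER} with a single bijection.

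\begin{corollary}\label{cor:bij}
For every $n\ge1$, the map $c^ku\mapsto\phi(u,k)$, where $u\in\U_n$ and $0\le k<2n$, is a bijection from $\AB_n$ to $\As_n$ that preserves $\fmaj$. It multiplies $\chi_{s,t}$ by $t^{n\lfloor k/2\rfloor}$. In particular, for even $n$ it preserves the sign and every other one-dimensional character.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{prop:signed} and~\ref{prop:B} with~\eqref{eq:char}, noting that $k+n\lceil k/2\rceil-(n-1)k\equiv n\lfloor k/2\rfloor$.
\end{proof}

\begin{example}\label{ex:chain}
The two chains starting at $u=[-2,3,-1,4]$ are as follows. Every permutation in the table has sign $+1$.
$$
\begin{array}{c|c|c|c|c}
k & \text{code of }\phi(u,k) & \phi(u,k) & c^ku & \fmaj\\ \hline
0 & (4;1010) & [-2,3,-1,4] & [-2,3,-1,4] & 6\\
1 & (3;1000) & [-2,3,4,1] & [-1,2,4,3] & 7\\
2 & (3;1001) & [-1,2,3,-4] & [4,1,3,2] & 8\\
3 & (1;0001) & [4,1,2,-3] & [3,-4,2,1] & 9\\
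4 & (1;0101) & [1,-4,2,-3] & [2,-3,1,-4] & 10\\
5 & (2;1101) & [-4,-3,1,-2] & [1,-2,-4,-3] & 11\\
6 & (2;1001) & [-3,4,1,-2] & [-4,-1,-3,-2] & 12\\
7 & (4;1011) & [-3,4,-2,-1] & [-3,4,-2,-1] & 13
\end{array}
$$
\end{example}

\section{Descent sets and pattern avoidance}\label{sec:extra}

The proof of the main result is complete. In this section we record short proofs of three other statements of~\cite{ER}. The arguments are condensed forms of the original ones.

\subsection{The descent set enumerator}

For a set $D$, write $\mathbf{x}^D=\prod_{i\in D}x_i$, and put $x_0:=1$.

\begin{theorem}[{\cite[Thm.~4.5]{ER}}]
For every $n\ge1$ and an indeterminate $t$,
\begin{multline*}
\sum_{\pi\in\As_n}t^{\inv|\pi|}\,\mathbf{x}^{\Des(\pi)}\mathbf{y}^{\Neg(\pi)}=\prod_{i=1}^n(1+t^{i-1}x_{i-1}y_i)\\
+\sum_{j=1}^{n-1}(x_j+t^{j-1}x_{j-1}y_j)(t^{j(n-j)}+t^{n-j-1}y_{j+1})\prod_{i=1}^{j-1}(1+t^{i-1}x_{i-1}y_i)\prod_{i=j+2}^{n}(1+t^{n-i}x_{i-1}y_i).
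\end{multline*}
\end{theorem}

\begin{proof}
Fix the entry $j$ of the code. By Lemma~\ref{lem:stats}, the weight of $\pi$ is a product of one factor for each bit $e_i$. The binomials displayed are the sums of these factors over $e_i\in\{0,1\}$, and the first product is the case $j=n$.
\end{proof}

\subsection{Characterization by pattern avoidance}

An {\em occurrence} in $\pi$ of a pattern $\sigma\in B_3$ is a subsequence of three letters having the signs of $\sigma$, with values in the same relative order as those of $\sigma$. If there is none, $\pi$ {\em avoids} $\sigma$. A triple of distinct points on a circle is {\em clockwise} if, going clockwise from the second point, one meets the third before the first. Otherwise it is {\em counterclockwise}.

\begin{theorem}[{\cite[Thms.~4.4 and~5.4]{ER}}]
Let $\pi\in B_n$.
\begin{enumerate}
\item We have $\pi\in\As_n$ if and only if $\pi$ avoids the $24$ patterns $\sigma\in B_3$ in which either $\sigma(2)$ is negative and $|\sigma|$ is clockwise, or $\sigma(2)$ is positive and $|\sigma|$ is counterclockwise.
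\item We have $\pi\in\AB_n$ if and only if $\pi$ avoids the $24$ patterns $\sigma\in B_3$ in which $\sigma(2)$ and $\sigma(3)$ are not neighbors on $\Oc_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $1<i<n$. A positive $\pi(i)$ is the middle letter of no occurrence exactly when, going clockwise from $|\pi(i)|$, one meets all the later values before any earlier one. This says that the earlier values form an arc which $|\pi(i)|$ extends clockwise. The mirror statement holds for negative $\pi(i)$. Together these conditions define $\As_n$.

2. For $g<i<l$, the subsequence $\pi(g)\pi(i)\pi(l)$ is an occurrence exactly when the shorter arc of $\Oc_n$ between $\pi(i)$ and $\pi(l)$ contains $\pi(g)$ or $-\pi(g)$. If $\pi\in\AB_n$, this arc lies in $\{\pi(i),\dots,\pi(n)\}$, so there is no occurrence.

If $\pi\notin\AB_n$, take $i$ such that $J=\{\pi(i+1),\dots,\pi(n)\}$ is an arc but $J\cup\{\pi(i)\}$ is not. Then $\pi(i)$ lies in one of the two arcs separating $J$ from $-J$. Let $z$ be the point of that arc next to $J$, and let $\pi(l)$ be its neighbor in $J$. The point $z$ lies strictly inside the shorter arc between $\pi(i)$ and $\pi(l)$. It is neither $\pm\pi(i)$ nor in $\pm J$, so $z=\pm\pi(g)$ for some $g<i$, and we have an occurrence.
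\end{proof}

\section{Final remarks and open problems}

The parity condition in Corollary~\ref{cor:bij} cannot be removed. For odd $n\ge3$ the signed enumerators in Theorems~\ref{thm:signed} and~\ref{thm:B} differ, since one has the factor $[n]_{-q^2}$ where the other has $[n]_{q^2}$. The factor $(-1)^{n\lfloor k/2\rfloor}$ accounts for this difference term by term.

Elizalde and Roichman ask for arc permutations in complex reflection groups \cite[Problem~6.2]{ER}, and they point out that the $B$-arc formulas extend to wreath products. Proposition~\ref{prop:signed} suggests a test for an extension of the other family.

\begin{problem}
Find an analogue of signed arc permutations in $\bbz_r\wr\Sym_n$ that splits into chains of $rn$ elements, along which the flag-major index grows by one at every step.
\end{problem}

\end{document}
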